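# Yangian Eigenbases and Unitarity in the Spin Calogero Model with Arbitrary Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using vector-valued Jack polynomials and raising operators for the Yangian Gelfand–Zetlin algebra, we find all real couplings and all permutation symmetry types for which the $\mathfrak{gl}_n$ spin Calogero model, $n\ge2$, has a definite scalar product. Besides the spaces coming from unitary modules of the rational Cherednik algebra, there are exactly three families. For every symmetry type and generic coupling we also give an orthogonal eigenbasis, a product formula for its norms, and the Yangian decomposition.

## 1. Introduction.

The spin Calogero and Calogero–Sutherland models have a Yangian symmetry [BGHP]. Using the Gelfand–Zetlin bases of [NT], Takemura and Uglov [TU] found an orthogonal eigenbasis with factorized norms on the circle. Takemura [T] did the same on the line, for bosons and fermions with positive coupling. Gelfand–Zetlin bases for a higher spin version are described in [HLYZ].

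The polynomial part of the model is a standard module of the rational Cherednik algebra, and there is one such module for each partition $\tau$ of the particle number $N$. Its eigenbasis and norms are due to Griffeth [Gr], and the spinless symmetrization is treated in [D, DG]. Etingof, Stoica and Griffeth [ES] determined when its irreducible quotient is unitary. Particles with $n$ spin states see only the $\mathfrak S_N$-types with at most $n$ rows, so that theorem does not decide when the spin model is unitary if $n<N$.

In this paper we decide this for every $n\ge2$, every $\tau$ and every real coupling (Theorem 1). Three further families appear:

- attractive fermions, up to the coupling $1/n$;
- spaces containing a free gas of $n$-particle singlets, at the coupling $1/n$;
- isolated spaces at the couplings $r/(rn-1)$, in which $rn-1$ particles behave as one particle with conjugate spin.

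On the way we extend the basis, the norms and the Yangian decomposition of [T] to all $\tau$ (Theorem 2 and Proposition 6).

Several of the tools are known. The operators of section 4 are the affine Yangian generators of [Gu, GRZ], written as difference operators in the manner of [GKLO]. The symmetry used in section 7.2 is a form of the parameter duality of that algebra. Section 6.3 is modelled on the relation between large degree signatures and unitary Hecke algebra modules [S, V, BNS], and its exceptional shapes are among the almost rectangles of [BNS]. The restriction of Calogero operators to clusters, used in section 7.3, comes from [F, FVV].

## 2. Spin Calogero model with arbitrary statistics.

In this section we define the spaces of states and formulate the classification.

Fix $n\ge2$ and a real $\lambda\ne0$, and put $\alpha=1/\lambda$. (At $\lambda=0$ all the forms below are positive.) The rational Cherednik algebra $\mathsf H$ is generated by $\mathfrak S_N$ and two commuting families $x_i$ and $d_i$, which $\mathfrak S_N$ permutes, with

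$$[d_i,x_i]=1+\lambda\sum_{j\ne i}s_{ij},\qquad [d_i,x_j]=-\lambda s_{ij}\quad(i\ne j).\tag{2.1}$$

Let $S^\tau$ be the irreducible $\mathfrak S_N$-module of a partition $\tau$. Then $\mathsf H$ acts on $M(\tau)=\mathbb C[x_1,\dots,x_N]\otimes S^\tau$ by

$$d_i=\partial_i+\lambda\sum_{j\ne i}\frac{1-K_{ij}}{x_i-x_j}\otimes s_{ij},$$

where $K_{ij}$ exchanges coordinates. The scalar product of $S^\tau$ extends to a unique invariant hermitian form with $x_i^\dagger=d_i$. The quotient by its radical is the irreducible module $L(\tau)$.

Let $V=\mathbb C^n$ have the orthonormal basis $e_0,\dots,e_{n-1}$. We call the indices colours and write $e_{tt'}$ for the matrix units. Put

$$\mathcal H^\tau=(M(\tau)\otimes V^{\otimes N})^{\mathfrak S_N},\qquad \mathcal L^\tau=(L(\tau)\otimes V^{\otimes N})^{\mathfrak S_N}.$$

Thus $\mathcal L^\tau$ is $\mathcal H^\tau$ modulo null vectors. The Hamiltonian is $\frac12\sum(x_id_i+d_ix_i)$.

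**Remark** This is the oscillator picture: up to scaling, $x_i$ and $d_i$ are the creation and annihilation operators of [T]. The bosonic model of [T] is $\tau=(N)$. The fermionic one is $\tau=(1^N)$ with the sign of $\lambda$ reversed.

Let $\mathbf e$ be the diagonal symmetrizer in $\mathsf B=\mathsf H\otimes\operatorname{End}V^{\otimes N}$. The algebra of observables is $\mathcal A_N=\mathbf e\mathsf B\mathbf e$. The nonzero $\mathcal L^\tau$ are irreducible and pairwise non-isomorphic $\mathcal A_N$-modules.

They exhaust the irreducible modules $\mathcal M$ on which the Hamiltonian is diagonalizable and bounded below. Indeed, $\mathsf B\mathbf e$ is finitely generated over $\mathcal A_N$, so an irreducible quotient of $\mathsf B\mathbf e\otimes_{\mathcal A_N}\mathcal M$ has energy bounded below. It is therefore some $L(\tau)\otimes V^{\otimes N}$.

A form on $\mathcal L^\tau$ compatible with $\dagger$ is unique up to a scalar. We call $\mathcal L^\tau$ *unitary* if it is nonzero and its form is definite.

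Rows and columns are numbered from $0$, and the box $b=(r,s)$ has content $c(b)=s-r$. On the part of degree $D$ the Hamiltonian equals $D+N/2+\lambda\sum_bc(b)$. We use the following notation.

- $\tau_r$ are the row lengths and $h_s$ the column heights, with $a=\tau_0$ and $h=h_0$.
- $m$ is the number of rows of length $a$, and $m'$ the number of columns of height $h$.
- $\ell$ is the numerator of $|\alpha|$, with $\ell=\infty$ for irrational $\alpha$.

**Theorem 1.** *The space $\mathcal L^\tau$ is unitary if and only if one of the following holds.*

**(A−)** *$\alpha<0$, and either $a=1$, or $-\alpha\ge a+h-1$, or $-\alpha$ is an integer $\ge a+h-m$.*

**(A+)** *$\alpha>0$, and either $h=1$, or $\alpha\ge a+h-1$, or $\alpha$ is an integer $\ge a+h-m'$. The case $h=\alpha>n$ is excluded.*

**(B)** *$\alpha>n$, $h\le\ell-1$, and every column except possibly the last has height $\ell-1$. For irrational $\alpha$ this means $\tau=(1^N)$.*

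**(C)** *$\alpha=n$, and the remainders of $h_0,h_1,\dots$ modulo $n$ are, in this order, the column heights of a partition $\bar\tau$ which is empty or satisfies* (A+).

**(D)** *$\alpha=n-1/r$ for an integer $r\ge2$, and $\tau$ is a rectangle of height $rn-1$.*

The theorem of [ES, §5.1 and Appendix], where $c=-\lambda$, says that $L(\tau)$ is positive definite exactly under (A−) or (A+), read without the exclusion. For $n\ge N$ the cases (B), (C) and (D) add nothing.

For example, let $\tau=(1^N)$ with $N>n$, and let $\lambda$ be irrational. Then the spin model is unitary exactly for $\lambda<1/n$, whereas $L(\tau)$ is unitary only for $\lambda<1/N$.

Theorem 1 is proved in sections 6 and 7.

## 3. Vector-valued Jack polynomials and the orthogonal eigenbasis.

In this section we construct the eigenbasis and compute its norms.

The operators $u_i=\alpha x_id_i+\sum_{j<i}s_{ij}$ commute and are self-adjoint. With $s_i=s_{i,i+1}$ and $\phi=x_1s_1\cdots s_{N-1}$ they satisfy

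$$u_{i+1}s_i-s_iu_i=1,\quad u_{i+1}\phi=\phi u_i,\quad u_1\phi=\phi(u_N+\alpha),\quad \phi^\dagger\phi=1+\lambda u_N.\tag{3.1}$$

We recall [Gr, Theorems 5.1 and 6.1], with the order of the variables reversed. Let $\alpha$ be irrational. Let $\Theta$ run over the fillings of $\tau$ by positive integers which increase along rows and columns and are distinct modulo $N$. Write $\Theta(b)=N\mu_i+i$ with $1\le i\le N$. Then $M(\tau)$ has an orthogonal basis

$$\Phi_\Theta=x^\mu\otimes w_\Theta+\text{lower monomials},\qquad u_i\Phi_\Theta=(\alpha\mu_i+c(b))\Phi_\Theta.$$

For fixed $\mu$ the vectors $w_\Theta$ are orthonormal and independent of $\alpha$. With $\delta_j=\delta_j(b,b')=j\alpha+c(b)-c(b')$, the norms are

$$\langle\Phi_\Theta,\Phi_\Theta\rangle=\prod_b\prod_{0<jN<\Theta(b)}(j+\lambda c(b))\ \prod_{b,b'}\ \prod_{0<jN<\Theta(b)-\Theta(b')}(1-\delta_j^{-2}).\tag{3.2}$$

For a $\mathfrak{gl}_n$-weight $\mathbf k=(k_0,\dots,k_{n-1})$, cut $\{1,\dots,N\}$ into consecutive blocks $B_t$ of sizes $k_t$. Let $\mathfrak S_{\mathbf k}$ be the Young subgroup and $\mathbf e_{\mathbf k}$ its symmetrizer. Taking the coefficient of the sorted tensor $e_0^{\otimes k_0}\otimes\cdots\otimes e_{n-1}^{\otimes k_{n-1}}$ identifies the $\mathbf k$-component of $\mathcal H^\tau$ with $\mathbf e_{\mathbf k}M(\tau)$. The form is multiplied by $N!/\prod k_t!$.

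Let $\mathcal G$ be the algebra acting on each component by polynomials symmetric in each of the sets $X_t=\{u_i: i\in B_t\}$. A joint eigenvalue of $\mathcal G$ is a family of multisets of numbers, again written $X_t$. We extend it to all $t\in\mathbb Z$ by $X_{t+n}=X_t-\alpha$ and call it a *weight*. So a weight consists of $N$ points $(t,x)$, taken modulo $(t,x)\sim(t+n,x-\alpha)$.

A *tableau* will mean a semistandard tableau of shape $\tau$ with entries in $\mathbb Z_{\ge0}$. The smallest one is $T_0(r,s)=r$. Put

$$X_t(T)=\{c(b)+j\alpha\ :\ T(b)=t+jn,\ j\in\mathbb Z\}.$$

**Theorem 2.** *For irrational $\alpha$ the space $\mathcal H^\tau$ has an orthogonal basis $v_T$ indexed by tableaux. The vector $v_T$ has weight $X(T)$ and degree $\sum_b\lfloor T(b)/n\rfloor$, and*

$$\langle v_T,v_T\rangle=\prod_b\prod_{0<jn\le T(b)}(j+\lambda c(b))\ \prod_{b,b'}\Bigg(\prod_{0<jn\le T(b)-T(b')}\frac{\delta_j-1}{\delta_j}\prod_{0<jn<T(b)-T(b')}\frac{\delta_j+1}{\delta_j}\Bigg).\tag{3.3}$$

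*The vector $v_{T_0}$ does not depend on $\alpha$. In terms of hook and leg lengths,*

$$\langle v_{T_0},v_{T_0}\rangle=\prod_b\ \prod_{0<jn\le\operatorname{leg}(b)}\big(j-\lambda\operatorname{hook}(b)\big).\tag{3.4}$$

*Proof.* We apply the symmetrization of [DG, Lemma 2.1 and Theorem 2.2] to each block. Given $\mathbf k$, attach to $\Theta$ the filling $T(b)=n\mu_i+t$, where $i\in B_t$. The $\Phi_\Theta$ with a given $T$ span the $\mathfrak S_{\mathbf k}$-module induced from the skew Specht modules of the level sets of $T$. It has one invariant line if $T$ is semistandard, and none otherwise. The weight $X(T)$ determines the pairs $(T(b),c(b))$, hence $T$. So these lines are orthogonal.

For a tableau $T$, choose $\Theta$ so that the pairs $(\mu_i,c(b))$ increase lexicographically in each block. The expansion of the symmetrizer in intertwiners, as in the proof of [DG, Theorem 2.2], gives

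$$\frac{\langle\Phi_\Theta,\mathbf e_{\mathbf k}\Phi_\Theta\rangle}{\langle\Phi_\Theta,\Phi_\Theta\rangle}=\frac1{|\mathfrak S_{\mathbf k}|}\prod_t\ \prod_{i<i'\text{ in }B_t}\frac{u_{i'}-u_i+1}{u_{i'}-u_i}.$$

Up to a positive constant independent of $\alpha$, this is the product $Q$ of the factors $(\delta_j+1)/\delta_j$ over the pairs with $T(b)-T(b')=jn>0$. Put $v_T=CQ^{-1}\mathbf e_{\mathbf k}\Phi_\Theta$. For a suitable $C>0$ independent of $\alpha$, its norm is $Q^{-1}\langle\Phi_\Theta,\Phi_\Theta\rangle$. By (3.2) this is (3.3).

The coefficient of $x^\mu\otimes w_\Theta$ in $v_T$ is a nonzero constant. The degree and $\mathbf k$ determine $\sum T(b)$, so $v_{T_0}$ spans a line which does not depend on $\alpha$. Hence $v_{T_0}$ does not depend on $\alpha$.

Finally, fix $j$ and $b=(r,s)$ with $r\ge jn$, and put $y=j\alpha+s-r$. For $T_0$ the factors of (3.3) with these $j$ and $b$ telescope along rows to

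$$\lambda\prod_{r'=0}^{r-jn}(y+r'-\tau_{r'})\Big/\prod_{r'=0}^{r-jn-1}(y+r'+1-\tau_{r'}).$$

The product over $r$ leaves one factor $j-\lambda\operatorname{hook}(r',s)$ for each box $(r',s)$ with leg at least $jn$. ∎

By continuity, the generalized eigenvalues of $\mathcal G$ on $\mathcal H^\tau$ are the $X(T)$ for every $\alpha$, and (3.4) holds for every $\alpha$. In (3.4) we have $\operatorname{hook}(b)>jn$. Therefore

$$X(T_0)\text{ is a weight of }\mathcal L^\tau\text{ whenever }\alpha\le n.\tag{3.5}$$

## 4. Raising and lowering operators.

In this section we derive a test for unitarity which remains valid when eigenvalues collide.

Let $f$ be a real polynomial. Let $\mathbf k'$ be obtained from $\mathbf k$ by transferring a unit from colour $t$ to colour $t+1$ modulo $n$. On the $\mathbf k$-component put

$$E_t(f)=k'_{t+1}\mathbf e_{\mathbf k'}f(u_{k_0+\dots+k_t})\quad(0\le t\le n-2),\qquad E_{n-1}(f)=k'_0\mathbf e_{\mathbf k'}\phi f(u_N),$$

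and put $E_t(f)=0$ if $k_t=0$. Set $E_{t+n}(f(u))=E_t(f(u-\alpha))$ and $F_t(f)=E_t(f)^\dagger$.

For $g\in\mathfrak{gl}_n$ write $J_p(g)=\sum_ix_i^pg^{(i)}$. Then $E_t(1)=J_0(e_{t+1,t})$ for $0\le t\le n-2$, and $E_{n-1}(1)=J_1(e_{0,n-1})$.

Let $\gamma_t(u)=j+\lambda u$ if $t=jn-1$, and $\gamma_t=1$ for the other $t$. Define

$$\Psi_t(u)=\gamma_t(u)\prod_{y\in X_t}\frac{u-y+1}{u-y}\prod_{y\in X_{t+1}}\frac{u-y-1}{u-y}.\tag{4.1}$$

**Proposition 3.** *For $0\le t,t'<n$, with the sum taken over all finite poles,*

$$[F_{t'}(f'),E_t(f)]=\delta_{tt'}\sum\operatorname{Res}\,ff'\Psi_t.\tag{4.2}$$

*The power sums $p_k$ satisfy*

$$[p_k(X_{t+1}),E_t(f)]=E_t(u^kf)=-[p_k(X_t),E_t(f)],\tag{4.3}$$

*and those of the other colours commute with $E_t(f)$.*

*Proof.* The algebra $\mathsf H[x_1^{-1},\dots,x_N^{-1}]$ acts faithfully on $\mathbb C[u_1,\dots,u_N]$ by

$$s_ig=g^{s_i}+\frac{g-g^{s_i}}{u_{i+1}-u_i},\qquad \phi g=g(u_2,\dots,u_N,u_1-\alpha).$$

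Here the symmetrizer of a block acts as multiplication by $\prod_{i<i'}(u_{i'}-u_i+1)/(u_{i'}-u_i)$ followed by ordinary symmetrization. Hence

$$E_t(f)g=\sum_{x\in X_{t+1}}f(x)\prod_{y\in X_{t+1}\setminus x}\frac{x-y-1}{x-y}\ g|_{x\to X_t},$$

$$F_t(f)g=\sum_{x\in X_t}f(x)\gamma_t(x)\prod_{y\in X_t\setminus x}\frac{x-y+1}{x-y}\ g|_{x\to X_{t+1}},$$

where the arrow means that the variable is transferred to the indicated set. This gives (4.3).

In the commutator, consider a term in which $E$ transfers $x$ and $F$ transfers a different variable $x'$. The two orders can differ only by the factors $(x-x'-1)/(x-x')$ and $(x'-x+1)/(x'-x)$, which are equal. So these terms cancel. Other terms occur only for $t=t'$, and they are the residues at the points of $X_t$ and $X_{t+1}$. ∎

The *move* $(t,x)$ transfers $x$ from $X_t$ to $X_{t+1}$. Like points, moves are taken modulo $(t,x)\sim(t+n,x-\alpha)$. Put $[x]=(u-x+1)/(u-x)$. The move multiplies

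$$\Psi_{t-1}\text{ by }[x+1],\qquad\Psi_t\text{ by }\frac1{[x][x+1]},\qquad\Psi_{t+1}\text{ by }[x].\tag{4.4}$$

This is extended by $\Psi_{t+n}(u)=\Psi_t(u+\alpha)$. For $n=2$ the first and third factors both apply.

**Proposition 4.** *Let $X$ be a weight of a unitary $\mathcal L^\tau$.*

*(a) All poles of $\Psi_t$ are simple.*

*(b) If $\Psi_t$ has a positive residue at $x$, the move $(t,x)$ produces a weight of $\mathcal L^\tau$.*

*(c) If $\Psi_t$ has a negative residue at $x$, then $x\in X_{t+1}$. If moreover $X$ was obtained from $X(T_0)$ by a sequence of moves, then $(t,x)$ is one of them.*

*Proof.* The algebra $\mathcal G$ is diagonalizable. Let $v$ have weight $X$, and let $\theta$ be the operator $p_1(X_{t+1})$ minus its eigenvalue on $v$. By (4.3),

$$E_t(f)v=f(\theta)E_t(1)v=\sum_xf(x)v_x^+,$$

where the weight of $v_x^+$ is obtained by the move $(t,x)$. Likewise $F_t(f)v=\sum f(x)v_x^-$, with the reversed move. By (4.2), for every $f$,

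$$\sum_xf(x)\big(\langle v_x^+,v_x^+\rangle-\langle v_x^-,v_x^-\rangle\big)=\langle v,v\rangle\sum\operatorname{Res}f\Psi_t.\tag{4.5}$$

This proves (a) and (b). It also shows that a negative residue allows the reversed move, so that $x\in X_{t+1}$.

Every weight has the form $X(T)$, so it comes from $X(T_0)$ by some multiset of moves. This multiset is unique, even among signed multisets, because $(t,x)\mapsto(t+1,x)$ has no finite orbit. The last claim follows. ∎

For a tableau, (4.1) factors as

$$\Psi_t(u)=\prod_{j\in\mathbb Z}\psi_{t-jn}(u+j\alpha),\qquad\psi_t(u)=\prod_{T(b)=t}\frac{u-c(b)+1}{u-c(b)}\prod_{T(b)=t+1}\frac{u-c(b)-1}{u-c(b)},\tag{4.6}$$

except that $\psi_{-1}(u)=\lambda(u-|T^{-1}(0)|)$.

To *raise* a box $b$ is to increase its entry $t$ by one, provided the result is a tableau. This is the move $(t,c(b))$. In that situation no box with entry $t$ has content $c(b)+1$, and no box with entry $t+1$ has content $c(b)$ or $c(b)-1$. Since contents are integers,

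$$\operatorname{Res}_{u=c(b)}\psi_t>0.\tag{4.7}$$

**Proposition 5.** *(a) $\mathcal A_N$ is generated by the $J_p(g)$ and $\mathsf D=\sum d_i^2$.*

*(b) If $\alpha\ne n$, it is generated by $\mathcal G$ and the $E_t(f)$, $F_t(f)$.*

*Proof.* Filter by the total degree in $x$ and $d$. The associated graded algebra is the algebra of symmetric tensors in $(\mathbb C[x,d]\otimes\operatorname{End}V)^{\otimes N}$. It is generated by the symbols $\sum_ix_i^pd_i^qg^{(i)}$, so it suffices to produce these. As $[\mathsf D,x_i]=2d_i$, we get (a).

The subalgebra in (b) contains $J_0(\mathfrak{gl}_n)$ and $J_1(\mathfrak{sl}_n)$. It contains $\sum x_id_ie_{00}^{(i)}=\lambda\big(p_1(X_0)-\binom{k_0}2\big)$. For $g=e_{00}-e_{11}$, with diagonal entries $g_t$, the relations (2.1) give

$$\Big[\sum_ix_id_ie_{00}^{(i)},J_1(g)\Big]=(1-n\lambda)J_1(e_{00})+\lambda\sum_{t\ne0}(1-g_t)J_1(e_{0t})J_0(e_{t0}).$$

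So the subalgebra contains $\sum x_i$ and its adjoint $\sum d_i$. Commutators with these differentiate symbols with respect to $d$ and $x$. Start from $p_k(X_t)$, whose symbol is $\alpha^k\sum(x_id_i)^ke_{tt}^{(i)}$. These commutators and those with $J_0(\mathfrak{gl}_n)$ give all the required symbols. ∎

## 5. Irreducible Yangian submodules.

In this section we show that the $v_T$ form a Yangian Gelfand–Zetlin basis.

Let $P_{ij}$ exchange spins. As in [BGHP, T], the relations (3.1) imply that

$$\Big(1+\frac{P_{0N}}{u-u_N}\Big)\cdots\Big(1+\frac{P_{01}}{u-u_1}\Big)$$

defines an action of $Y(\mathfrak{gl}_n)$ on $\mathcal H^\tau$. Let $A_k(u)$ be the principal quantum minor on the last $k$ colours.

**Proposition 6.** *Let $\alpha$ be irrational. Then*

$$A_k(u)\,v_T=\prod_{t=n-k}^{n-1}\ \prod_{y\in X_t(T)}\frac{u-y+1}{u-y}\ v_T.$$

*The $v_T$ with a given filling $\lfloor T/n\rfloor$ span an irreducible $Y(\mathfrak{gl}_n)$-module. These modules are pairwise non-isomorphic, and $\mathcal H^\tau$ is their orthogonal sum.*

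*Proof.* Expand $A_k$ by the coproduct of minors. For each $i$, count the sites $j\ge i$ carrying one of the last $k$ colours. The total count is preserved. Every term except the product of one-site principal minors lowers some partial count. On the sorted tensor all partial counts are maximal, so only that product contributes to its coefficient. This gives the eigenvalue.

The stated subspaces are the distinct eigenspaces of the central series $A_n(u)$. The joint spectrum of the $A_k$ is simple, so each submodule is spanned by some of the $v_T$.

Let $T'$ be obtained from $T$ by raising a box from $t\not\equiv-1\pmod n$. The corresponding residue is nonzero by (4.6), (4.7) and irrationality, and $v_x^-=0$. By (4.5), the generators $E_t(1)$ and $F_t(1)$ of $\mathfrak{gl}_n$ have nonzero matrix elements between $v_T$ and $v_{T'}$. Such steps connect all tableaux with a given $\lfloor T/n\rfloor$. ∎

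## 6. Necessary conditions for unitarity.

In this section we assume that $\mathcal L^\tau$ is unitary and show that it is listed in Theorem 1. In sections 6.1 and 6.2 we start from $X(T_0)$, as (3.5) allows, and make moves with positive residue until Proposition 4 is violated.

### 6.1. The case $\alpha<0$.

Put $k=-\alpha$. We raise either one box repeatedly, or a whole row repeatedly from right to left. To *park* a box or a row is to raise it until its entries are very large, though much smaller than those parked earlier. Parked boxes then contribute only factors close to $1$.

Let $\sigma$ be the shape formed by the boxes outside the parked and the moving ones, and let $q$ be its number of rows. Raise a box of content $x$ from the entry $t$, and consider (4.6).

- The factor $j=0$ has a positive residue.
- Apart from parked boxes, the factors $j<0$ involve only contents $\le x-2$. They are evaluated to the right of $x$, so they are positive.
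- The factors $j>0$ are $\psi_{t-jn}(x-jk)$, computed from $\sigma$ alone.

For the last group we have $\psi_{t'}=1$ if $t'\ge q$, and

$$\psi_{t'}(u)=\frac{u+t'+1-\sigma_{t'+1}}{u+t'+1-\sigma_{t'}}\quad(0\le t'<q),\qquad\psi_{-1}(u)=\lambda(u-\sigma_0).$$

Hence

$$\psi_{t'}(u)>0\quad\text{for }u<\sigma_{t'+1}-t'-1.\tag{6.1}$$

In particular all residues are positive if $x-k<-q$. So a last row of length at most $\max(k,1)$ can be parked.

Suppose that (A−) fails. Then $a\ge2$ and $k<a+h-1$.

*First let $k<a$.* Park the rows of length at most $\max(k,1)$, from the bottom. The last remaining row $r$ has length $p\ge2$, with $p>k$. By (6.1) its last box, of content $x=p-1-r$, can be raised to the entry $r+n$. Then

$$\Psi_r(u)=\frac{u+r+1}{u-x+1}\cdot\frac{u-x+k+1}{u-x+k}\cdot G(u),$$

where $G$ is positive at $x-1$ and at $x-k$. There are three possibilities.

- If $k=1$, there is a double pole.
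- If $k>1$, the residue at $x-k$ has the sign of $(p-k)/(1-k)<0$.
- If $k<1$, the residue at $x-1$ has the sign of $k/(k-1)<0$.

The earlier moves of this colour are $(r,x)$ and moves $(r,y)$ of parked boxes, which have $y\le x-1-k$. So Proposition 4 is violated.

*Now let $k\ge a$.* We choose $q$ and a box $b$ as follows.

If $k$ is an integer, put $q=k-a+m+1$, so that $m<q\le h$. Park the rows numbered $\ge q$, and let $b=(m-1,a-1)$.

If $k$ is not an integer, put $q=\lfloor k\rfloor-a+2$, so that $2\le q\le h$. Park the rows numbered $\ge q$, and let $b=(0,a-1)$. Then park the remaining boxes below $b$, from the bottom. This is possible because $a-2-k<-q$.

In both cases $\sigma$ has $q$ rows, and $x=c(b)$ satisfies $-q<x-k\le1-q$. By (6.1), $b$ can be raised to the entry $t=q-1+n$. The next step contains the factor

$$\psi_{q-1}(x-k)=\frac{x-k+q}{x-k+q-\sigma_{q-1}},$$

which is negative or infinite, while the other factors are positive.

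The move $(t,x)\sim(t+jn,x+jk)$ has not been made before. For $j\ge0$ this holds because all other moved boxes have content less than $x$. For $j<0$ it would be a move of a box in the last column and in a row $<q$. Such a box has content at least $a-q>x-k$. So Proposition 4 is again violated, and (A−) is necessary.

### 6.2. The case $0<\alpha\le n$.

*Let $2\le h<n$.* For $s=m'-1,\dots,0$ in turn, raise the box $(h-1,s)$ to the entry $n$. By (4.6) and (4.7), only the last step of each box can have a non-positive residue. Its sign is that of

$$\psi_{-1}(s-h+1+\alpha)=\lambda\big(\alpha-(a+h-1-s)\big).$$

If (A+) fails, none of these numbers is zero and the last is negative. The moves are distinct, so Proposition 4(c) is violated.

For taller shapes put $\nu=n-\alpha$, and use the variable $\xi=u+t$ in $\Psi_t$. Until the end of this subsection, $[y]$ means $(\xi-y+1)/(\xi-y)$ and moves are labelled by $(t,\xi)$. The equivalence becomes $(t,\xi)\sim(t+n,\xi+\nu)$. By (4.4), the move $(t,y)$ multiplies

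$$\Psi_{t-1}\text{ by }[y],\qquad\Psi_t\text{ by }\frac1{[y][y+1]},\qquad\Psi_{t+1}\text{ by }[y+1].\tag{6.2}$$

For $T_0$, telescoping along columns gives

$$\Psi_t=W_t\prod_{s,j:\ h_s-1+jn=t}[s+j\nu],\qquad W_{jn-1}=\lambda(\xi-a+1-j\nu),\tag{6.3}$$

with $W_t=1$ for the other $t$.

We shall use the successive moves $(h_s-1,s),(h_s-2,s),\dots,(t+1,s)$. By (6.2) they transfer the factor $[s]$ from $\Psi_{h_s-1}$ to $\Psi_t$. They also multiply $\Psi_{h_s}$ by $[s+1]$ and divide $\Psi_{t+1}$ by $[s+1]$.

*Let $\alpha<n$ and $h\ge n$.* If some column height is divisible by $n$, the rightmost pole of $\Psi_{-1}$ lies to the left of $a-1$. Its residue is negative, which is impossible. So there is no such column.

Put $j=\lfloor h/n\rfloor$, and let $s$ be the last column with $h_s>jn$. Make the moves $(t,s)$ for $t=h_s-1,\dots,jn$. At each of them the other factors $[y]$ have $y\le s-1$ or $y>s+1$, so the residues are positive. Afterwards, with $w=a-1+j\nu>s$,

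$$\Psi_{jn-1}=\begin{cases}\lambda(\xi-w)[s]&\text{if }h_s<jn+n-1,\\ \lambda(\xi-w)[s][s+1-\nu]&\text{if }h_s=jn+n-1.\end{cases}$$

No move of this colour has been made. In the first case the residue at $s$ is negative. In the second case it is negative for $\nu>1$, and the pole is double for $\nu=1$.

There remains the second case with $\nu<1$, where the residue at $s$ is positive. The residue at $y=s+1-\nu$ is $\lambda(y-w)(2-\nu)/(1-\nu)$. After the move at $s$ it becomes $-\lambda(y-w)\nu/(1-\nu)$. Neither may be negative, so $y=w$, that is,

$$s+2-a=(j+1)\nu.$$

This forces $s=a-1$ and $\nu=1/(j+1)$. Then $\tau$ is a rectangle of height $(j+1)n-1$, which is (D).

*Let $\alpha=n$.* Now $\nu=0$, and (6.3) depends only on the remainders $\bar h_s$ of the $h_s$.

Suppose $\bar h_s<\bar h_{s+1}$. Make the moves $(t,s)$ for $t=\bar h_s-1,\dots,0$, and then consider $t=-1$. Each time, the other factors are $[s']$ with integers $s'\ne s,s+1$, and they are positive at $s$. But $W_{-1}(s)<0$, which contradicts Proposition 4(c).

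So the $\bar h_s$ are the column heights of a partition $\bar\tau$ with fewer than $n$ rows. The columns with $\bar h_s=0$ telescope into $W_{-1}$. Hence the functions (6.3) for $\tau$ and $\bar\tau$ coincide, and the same moves have the same residues. By the first paragraph of this subsection, $\bar\tau$ is empty or satisfies (A+). This is (C).

### 6.3. The case $\alpha>n$.

Here $v_{T_0}$ may be null, so we use weights of large degree instead. Note that $\ell\ge3$.

The *level* of a point $(t,x)$ is $x+t\alpha/n$. In every $X(T)$ all levels are non-negative. Call a weight *spread* if its levels and their mutual distances all exceed $2N+2\alpha$. Its *word* lists the classes of the $x$ modulo $\alpha$ in order of increasing level. The letters are classes of integers, so they lie in $\mathbb Z/\ell$ (in $\mathbb Z$ if $\ell=\infty$).

The multiplicity of a spread weight in $\mathcal H^\sigma$ is the number of standard tableaux of shape $\sigma$ whose content sequence is that word. In the Grothendieck group, $L(\tau)$ is an integer combination of the $M(\sigma)$. So the multiplicity in $\mathcal L^\tau$ is a function $\chi\ge0$ of the word alone.

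The operators that add a box of given content modulo $\ell$ satisfy the Serre relations [LLT]. Hence

$$\chi(\dots ij\dots)=\chi(\dots ji\dots)\qquad(i-j\ne0,\pm1),\tag{6.4}$$

$$2\chi(\dots iji\dots)=\chi(\dots iij\dots)+\chi(\dots jii\dots)\qquad(i-j=\pm1).\tag{6.5}$$

We say that a word *occurs* if $\chi$ is positive on it.

**Proposition 7.** *Some word occurs. In a word that occurs, adjacent letters have distance at least $1$ in $\mathbb R/\alpha\mathbb Z$, and there are no three consecutive letters $i,i\pm1,i$.*

*Proof.* Take any weight and a point $(t,x)$ of maximal level. All $y\in X_t$ satisfy $y\le x$. All $y\in X_{t+1}$ satisfy $y\le x-\alpha/n<x-1$. Also $\gamma_t(x)>0$. So $\Psi_t$ has a pole at $x$, necessarily simple, with positive residue. The point can therefore be moved arbitrarily far. Repeating this with the remaining points, each time stopping much earlier, gives a spread weight.

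Suppose that two adjacent letters are closer than $1$. Choose a spread weight with this word in which the two points are very far from all the others. Represent them as $(t,x)$ and $(t_0,y)$, with $|x-y|<1$ and $t<t_0$. Since $\alpha>2$, the first point can be moved up to $t=t_0-1$ with positive residues.

There $\Psi_t$ contains $(u-y-1)/(u-y)$. This gives a double pole if $x=y$, and a negative residue if $x>y$. If $x<y$, we make one more move, and then $(u-y+1)/(u-y)$ gives a negative residue. In the last two cases $x\notin X_{t+1}$. So Proposition 4 is violated in all three.

The last claim follows from (6.5). ∎

We next show that $h\le\ell-1$ and that the *column word* occurs. This is the word that reads the contents down each column, taking the columns from left to right. For irrational $\alpha$ it is clear, since $L(\tau)=M(\tau)$.

For rational $\alpha$ we use two known facts. A partition is $\ell$-regular if it has no $\ell$ equal nonzero rows.

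1. For $\lambda>0$, the support of $L(\tau)$ is all of $\mathbb C^N$ if and only if $\tau$ is $\ell$-regular [W, Theorem 1.6].
2. The ladder word of an $\ell$-regular $\tau$ lists the contents of its boxes $(r,s)$ in order of increasing $r+(\ell-1)s$. If it is the word of a standard tableau of shape $\sigma$, then $\sigma\le\tau$ in the dominance order [LLT, §6.2; KN, §3].

Since some word occurs, the dimension of $\mathcal L^\tau$ up to degree $D$ grows like $D^N$. So $L(\tau)$ has full support, and $\tau$ is $\ell$-regular.

Every other composition factor $L(\sigma)$ of $M(\tau)$ has higher lowest energy, hence a larger sum of contents. Thus $\sigma\not\le\tau$, and the ladder word of $\tau$ must occur in $\mathcal L^\tau$ itself.

If $h\ge\ell$, regularity puts both $(\ell-1,0)$ and $(0,1)$ in $\tau$. They give equal adjacent letters, contrary to Proposition 7. So $h\le\ell-1$, and the ladder word is the column word.

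By (6.4), we may reorder this word as long as the contents of any two exchanged boxes differ by a number in $[2,\ell-2]$. If $h=1$ we have (A+), so assume $h\ge2$.

*Suppose $a+h-m'>\ell$.* Bring the boxes $(0,m'+j)$, $0\le j\le\ell-h$, directly after the corner $(h-1,m'-1)$. They pass only boxes of columns of height at most $h-1$, so the differences lie in $[2,\ell-2]$. Then move the corner past all of them except the last two. These differences are $h+j\le\ell-2$. We obtain the consecutive letters $i,i-1,i$ with $i=m'-h$, a contradiction.

Hence $a+h-m'\le\ell$. For integer $\alpha$ this is (A+). If $h=\ell-1$ or $a=1$, we have (B).

*There remains the case $\alpha\notin\mathbb Z$, $a\ge2$, $2\le h\le\ell-2$.* Here $\ell\ge2\alpha>\alpha+2$. Suppose $\alpha<a+h-1$, and put

$$a'=\max(2,\lfloor\alpha\rfloor+2-h),\qquad h'=\lfloor\alpha\rfloor+2-a'.$$

Then $2\le a'\le a$, $2\le h'\le h$ and $a'+h\le\ell$. Bring $(0,1),\dots,(0,a'-2)$ directly before $(h'-1,0)$, and bring $(0,a'-1)$ directly after it. All differences lie in $[2,a'+h-2]$, so this is allowed.

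Two adjacent letters now differ by $\lfloor\alpha\rfloor$, so their distance in $\mathbb R/\alpha\mathbb Z$ is less than $1$. This contradiction gives $\alpha\ge a+h-1$, which is (A+). The necessity in Theorem 1 is proved.

## 7. Construction of the unitary spaces.

In this section we prove that every case of Theorem 1 is unitary.

### 7.1. The cases (A) and (B).

Under (A−) or (A+), the module $L(\tau)$ is positive definite by [ES], and we only need $\mathcal L^\tau\ne0$. For $\alpha\le n$ this is (3.5). For $\alpha>n$ we have $h<\ell$, so $\tau$ is $\ell$-regular and its ladder word occurs, as in section 6.3.

For (B), first let $\alpha>n$ be irrational and $\tau=(1^N)$. Raise the box in row $r$, of content $x=-r$, from the entry $t$. A box in row $r'$ with entry $t+jn$ or $t+1+jn$ gives a point $y$ with $x-y=r'-r-j\alpha$. The entries are distinct and $t+1$ is absent. Therefore

- for $y\in X_t$ we have $x-y<-1$ if $j>0$, and $x-y>0$ if $j<0$;
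- for $y\in X_{t+1}$ we have $x-y<0$ if $j>0$, and $x-y>1$ if $j<0$.

Also $\gamma_t(x)>0$. So the residue is positive. By (4.5) all the norms $\langle v_T,v_T\rangle$ have the same sign.

Now let $\alpha_0=1/\lambda_0>n$ be rational. Divide the form on $\mathcal H^{(1^N)}$ by the largest power of $\lambda-\lambda_0$ dividing all its matrix entries. Let $\lambda$ tend to $\lambda_0$ through irrational values. The limit is a nonzero semidefinite form compatible with $\dagger$.

So $\mathcal H^{(1^N)}$ has a unitary subquotient $\mathcal L^\sigma$. Its only possible word is $0,-1,-2,\dots$. By section 6.3, this is the column word of $\sigma$, and all columns have height at most $\ell-1$. From the bottom of one column to the top of the next, the content increases by the height of the first. So all heights but the last equal $\ell-1$, and $\sigma$ is the partition in (B).

### 7.2. The case (D).

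Let $\alpha<n$. The operators $F_t(f)$ lower $\sum T(b)$, so they kill $v_{T_0}$. By (3.5) and Propositions 3 and 5(b), the space $\mathcal L^\tau$ is spanned by the vectors

$$E_{t_1}(f_1)\cdots E_{t_p}(f_p)v_{T_0}.\tag{7.1}$$

Their scalar products are computed by moving the $F_t$ to the right with (4.2). By (4.3), moving a series $\Psi_{t'}$ past $E_t(f)$ multiplies $f$ by the factor (4.4). So the Gram matrix of (7.1), divided by $\langle v_{T_0},v_{T_0}\rangle$, depends only on the rules (4.4), their period, and the functions $\Psi_t$ of $T_0$.

In case (D), substitute $t^\vee=h-1-t$ and $u^\vee=\xi$. The rules (6.2) and their period become the rules (4.4) and their period for $\alpha^\vee=n-\alpha=1/r$. Since $h=rn-1$, formula (6.3) becomes

$$\Psi^\vee_0=[0][1]\cdots[a-1],\qquad\Psi^\vee_{-1}=\lambda(u^\vee-a),$$

with the functions of the other colours equal to $1$.

These are the functions of the one-row partition $(a)$ at the coupling $\lambda^\vee=r$, except for the positive factor $\lambda/\lambda^\vee$ in $\Psi^\vee_{-1}$. That factor is absorbed by rescaling the operators $E$ and $F$ of this colour. The one-row space is unitary by (A+). Hence the Gram matrix is semidefinite, and $\mathcal L^\tau$ is unitary.

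### 7.3. The case (C).

Let $\lambda=1/n$. Let $\mathcal W$ be the Weyl algebra in one variable $z$, with $z^\dagger=\partial_z/n$. Put $\mathcal A_0=\mathbb C$, with $J_p(g)=\mathsf D=0$.

**Proposition 8.** *There is a homomorphism $\mathcal A_{N+n}\to\mathcal A_N\otimes\mathcal W$, compatible with $\dagger$, such that*

$$J_p(g)\mapsto J_p(g)+\operatorname{tr}(g)\,z^p,\qquad\mathsf D\mapsto\mathsf D+\tfrac1n\partial_z^2.\tag{7.2}$$

*Proof.* The algebra $\mathcal A_N$ acts faithfully on $\mathcal H^{(1^N)}$, the space of antisymmetric $V^{\otimes N}$-valued polynomials. It acts by differential operators with rational coefficients, and

$$\mathsf D=\sum_i\partial_i^2-\frac2n\sum_{i<j}\Big(\frac{\partial_i-\partial_j}{x_i-x_j}-\frac{1+P_{ij}}{(x_i-x_j)^2}\Big).$$

Take a state of $N+n$ particles, and call the last $n$ coordinates $y_j$. Contract the last $n$ spins with the determinant. The result $f$ is symmetric in the $y_j$. Now put all $y_j=z$. The restriction vanishes at $x_i=z$, because $\Lambda^{n+1}V=0$. Dividing by $\pi=\prod_i(x_i-z)$ defines a map

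$$R:\mathcal H^{(1^{N+n})}\to\mathcal H^{(1^N)}\otimes\mathbb C[z].$$

It intertwines the $J_p(g)$ as in (7.2).

For $\mathsf D$, let $\bar y$ be the mean of the $y_j$, and expand $f=f_0+f_2\sum(y_j-\bar y)^2+\cdots$. The terms of $\mathsf D$ involving only the $y_j$ give

$$\tfrac1n\partial_z^2f_0+2(n-1)f_2-\tfrac2n\,n(n-1)f_2=\tfrac1n\partial_z^2f_0.$$

Under the contraction, the sum of the $P_{ij}$ over the last $n$ sites $j$ becomes $1$. So the mixed terms give

$$-\frac2n\sum_i\Big(\frac{n\partial_i-\partial_z}{x_i-z}-\frac{n+1}{(x_i-z)^2}\Big).$$

Conjugate the whole operator by $\pi$. The first order terms with poles at $x_i=z$ cancel. The coefficient of $\sum_{i\ne k}(x_i-z)^{-1}(x_k-z)^{-1}$ is $\frac1n-\frac2n+\frac1n=0$. The coefficient of $\sum_i(x_i-z)^{-2}$ is $-2-\frac2n+\frac{2(n+1)}n=0$. Hence $R\mathsf D=(\mathsf D+\frac1n\partial_z^2)R$.

By Proposition 5(a), it remains to show that (7.2) respects relations. A relation in $\mathcal A_{N+n}$ gives a differential operator that kills the image of $R$. At a point where $x_1,\dots,x_N,z$ are distinct, polynomial interpolation and antisymmetrization show that this image has arbitrary jets. So the operator is zero.

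Finally,

$$J_p(g^\dagger)^\dagger=\sum_id_i^pg^{(i)}=\frac{(\operatorname{ad}\mathsf D)^pJ_p(g)}{2^pp!}\ \longmapsto\ J_p(g^\dagger)^\dagger+\operatorname{tr}(g)(\partial_z/n)^p.$$

This proves the compatibility with $\dagger$. ∎

Let $\bar\tau$ have fewer than $n$ rows, and let it be empty or satisfy (A+). Let $\rho$ be a partition of $L$, where $|\bar\tau|+nL=N$. Applying Proposition 8 $L$ times makes

$$\mathcal L^{\bar\tau}\otimes\big(\mathbb C[z_1,\dots,z_L]\otimes S^\rho\big)^{\mathfrak S_L}$$

a unitary $\mathcal A_N$-module. The Hamiltonian $\frac14[\mathsf D,J_2(1)]$ acts as the total degree plus a constant. The lowest eigenspace is the irreducible $\mathfrak{gl}_n$-module of highest weight $\bar\tau$, twisted by $\det^L$. It lies in a single irreducible summand, which is a unitary $\mathcal L^\tau$.

This summand determines the pair $(\bar\tau,\rho)$. First, the $\mathfrak{sl}_n$-type of its lowest eigenspace determines $\bar\tau$.

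Next, each generator in (7.2) acts as a sum of operators on the two factors. So the expectation of a word of generators, in the highest weight vector of the lowest eigenspace, is a sum over splittings of the word into two subwords. By induction on the length, these expectations determine all expectations in the lowest vector of the second factor. There the generators produce the operators $\sum_j(z_j\partial_{z_j})^k$, with eigenvalues $\sum_r\rho_rr^k$. These numbers determine $\rho$.

So there are at least as many unitary spaces $\mathcal L^\tau$ as pairs $(\bar\tau,\rho)$. The partitions in (C) are in bijection with the same pairs, by $h_s=\bar h_s+n\rho_s$. By section 6.2, no other partition gives a unitary space at $\alpha=n$. Hence every partition in (C) does, and Theorem 1 is proved. ∎
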